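\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Rin}{\mathcal{R}_{\rm in}}
\newcommand{\Rout}{\mathcal{R}_{\rm out}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\title{Secrecy in Broadcast Channels with Two Confidential Messages:
Both Classical Bounds Can Be Off by a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete memoryless broadcast channel with two confidential
messages, for which Liu, Mari\'c, Spasojevi\'c and Yates gave an inner bound and
an outer bound in 2008. We show that neither bound is the secrecy capacity
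region. Each can be wrong by a factor arbitrarily close to two, which is the
largest factor possible. Our achievable scheme resembles the use of receiver
cooperation by Ekrem and Ulukus: a receiver obtains several observations of one
input, while the cost of Marton's coding is paid once. Our converse lets the
receivers share a few input symbols that both can nearly predict. Finally, we
show that with $K$ receivers the loss of the inner bound can approach a factor
of $K$.
\end{abstract}

\section{Introduction}

A transmitter that serves two users may have to hide each user's message from
the other. Every receiver is then a legitimate user for one message and an
eavesdropper for the other. The secrecy capacity region of this broadcast channel
(BC) is unknown. In this paper, we determine how far its two classical bounds can
be from that region.

For one confidential message, the secrecy capacity was found by Wyner
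\cite{Wyner} for degraded channels and by Csisz\'ar and K\"orner \cite{CK} in
general. Liu, Mari\'c, Spasojevi\'c and Yates \cite{LMSY} introduced the problem
with two confidential messages. They obtained an inner bound by adding wiretap
binning to Marton's coding \cite{Marton}, and an outer bound by the method of
\cite{CK}. The inner bound is tight for Gaussian multi-antenna channels
\cite{LLPS} and for semi-deterministic channels \cite{GKP}. References \cite{XCC}
and \cite{GKP} add a common message and a permitted leakage, respectively, and
\cite{BGSS} recently carried the same inner bound to quantum outputs. Whether
either bound of \cite{LMSY} is tight in general has, to our knowledge, remained
open.

The closest negative results concern the BC without secrecy. There, the outer
bound of Nair and El Gamal \cite{NE} is known to be loose \cite{GGNY}, and Huang,
Liu and Liu \cite{HLL} showed this year that Marton's region is smaller than the
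capacity region. These results are about different regions and do not answer the
question under secrecy constraints.

Also related is the work of Ekrem and Ulukus \cite{EU} on receivers that
cooperate without trusting each other. In their scheme, one receiver forwards a
compressed version of its output. The other receiver thus gets a second look at
the channel input. This raises the information it collects, but the penalty of
Marton's coding stays the same, so a secrecy rate that was zero can become
positive. The forwarded description is also designed not to leak more about the
helper's message. Our proofs have analogues of both features, on a channel with no cooperative link. For
achievability, the extra looks come from repeating the input. For the converse,
we give the receivers an exchange that leaks almost nothing.

An example explains why extra looks can be worth the channel uses they cost.
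Suppose that the input is an edge of a large bipartite graph, and that each
receiver sees an $L$-nat random hash of one endpoint. If the graph is fairly
dense, the two endpoints can be chosen almost independently. The Marton penalty
is then a small fraction of the entropy of an endpoint. It can nevertheless be
far larger than $L$, so that one channel use cannot pay it. If the edge is
repeated until both endpoints are decoded, the penalty becomes negligible, and
both users get almost $L$ nats per use. A single-letter scheme can avoid the
penalty only on a small subgraph. If all small subgraphs are sparse, it serves
essentially one user at a time.

We prove two results about such channels. On suitable dense graphs, the secrecy
capacity region is nearly a square, while the inner bound is nearly the
time-sharing triangle. This remains true for the $\ell$-letter inner bound, for
any $\ell$ fixed in advance. On regular graphs of large girth, the secrecy
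capacity region is nearly the triangle, while the outer bound is nearly the
square. We then extend the first result to $K$ receivers.

Our proofs borrow several tools. They are the strong functional representation
lemma of Li and El Gamal \cite{LiElGamal}, a sampling argument in the manner of
soft covering \cite{WynerCI}, and the locally sparse graphs of Erd\H{o}s
\cite{Erdos} and of Erd\H{o}s and Sachs \cite{ErdosSachs}. The converse reveals a
random subset of symbols, as in \cite{Montanari}, and is related in spirit to the
auxiliary receivers of \cite{GohariNair}.

\section{The Channel Model and Definitions}

The channel $p(y_1,y_2|x)$ is memoryless and has finite alphabets. Logarithms are
natural. A code of length $n$ has independent messages $M_j$, uniform on
$\{1,\ldots,\lceil e^{nR_j}\rceil\}$, a stochastic encoder that maps $(M_1,M_2)$
to $X^n$, and a decoder for $M_j$ based on $Y_j^n$, $j=1,2$. A pair $(R_1,R_2)$
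is achievable if there are codes whose error probability vanishes and for which
\begin{equation}
\frac1n I(M_1;Y_2^n)\to0,\qquad \frac1n I(M_2;Y_1^n)\to0 .
\end{equation}
The secrecy capacity region $\Cs$ is the closure of the set of achievable pairs.

The inner bound $\Rin$ of \cite{LMSY} is the closure of the set of nonnegative
pairs with
\begin{align}
R_1&\le\big[I(V_1;Y_1|U)-I(V_1;Y_2|V_2,U)-I(V_1;V_2|U)\big]^+ \label{in1}\\
R_2&\le\big[I(V_2;Y_2|U)-I(V_2;Y_1|V_1,U)-I(V_1;V_2|U)\big]^+ \label{in2}
\end{align}
for some finite auxiliaries satisfying $(U,V_1,V_2)\to X\to(Y_1,Y_2)$. Here
$[x]^+=\max(x,0)$. Taking positive parts does not enlarge the region, because
making one $V_j$ constant cannot decrease the bound on the other rate. The outer
bound $\Rout$ of \cite{LMSY} is defined in the same way by
\begin{align}
R_1&\le\min\big\{I(V_1;Y_1|U)-I(V_1;Y_2|U),\;
 I(V_1;Y_1|V_2,U)-I(V_1;Y_2|V_2,U)\big\} \label{out1}\\
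R_2&\le\min\big\{I(V_2;Y_2|U)-I(V_2;Y_1|U),\;
 I(V_2;Y_2|V_1,U)-I(V_2;Y_1|V_1,U)\big\}. \label{out2}
\end{align}
It is proved in \cite{LMSY} that $\Rin\subseteq\Cs\subseteq\Rout$. We write
$\Rin^{(\ell)}$ for the inner bound of $\ell$ parallel uses of the channel,
divided by $\ell$. It is also contained in $\Cs$.

The following observation limits how far apart these regions can be.

\begin{Prop}\label{prop:two}
For every channel, $\Rout\subseteq2\Rin$.
\end{Prop}

\begin{proof}
Let $C_1=\max_{p(v,x)}[I(V;Y_1)-I(V;Y_2)]$, and define $C_2$ symmetrically. The
first terms in (\ref{out1}) and (\ref{out2}) give
$\Rout\subseteq[0,C_1]\times[0,C_2]$. Now let $U$ be uniform on $\{1,2\}$. Given
$U=j$, let $(V_j,X)$ attain $C_j$ and let the other auxiliary be constant. This
shows that $(C_1/2,C_2/2)\in\Rin$.
\end{proof}

\section{An Achievable Scheme}

In the following scheme, each receiver cooperates with itself over time. Let
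$Y_j^{[r]}$ denote the $r$ outputs at receiver $j$ when the same symbol $X$ is
sent $r$ times.

\begin{Theo}\label{thm:ach}
For every $r\ge1$ and every $p(v_1,v_2,x)$, the region $\Cs$ contains all
nonnegative pairs with
\begin{align}
rR_1&\le\big[I(V_1;Y_1^{[r]})-I(V_1;Y_2^{[r]}|V_2)-I(V_1;V_2)\big]^+\\
rR_2&\le\big[I(V_2;Y_2^{[r]})-I(V_2;Y_1^{[r]}|V_1)-I(V_1;V_2)\big]^+ .
\label{rep2}
\end{align}
\end{Theo}

\begin{proof}
Apply (\ref{in1}) and (\ref{in2}) to the channel from $X$ to
$(Y_1^{[r]},Y_2^{[r]})$. One use of that channel takes $r$ uses of the original
one.
\end{proof}

\begin{Remark}
Compare (\ref{rep2}) with the cooperative secrecy rate in \cite[Theorem~1]{EU},
\[
I(V_2;Y_2,\hat Y_1|X_1)-I(V_2;Y_1|V_1,X_1)-I(V_1;V_2).
\]
There the additional observation $\hat Y_1$ comes from the other receiver. Here
it comes from later channel uses. In both cases $I(V_1;V_2)$ is subtracted only
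once.
\end{Remark}

\begin{Remark}
Theorem~\ref{thm:ach} describes a part of $\Rin^{(r)}$, so it is not a new coding
theorem. What needs proof is that it can give more than $\Rin$. With only one
confidential message it cannot, by the converse of \cite{CK}.
\end{Remark}

\section{An Example: Hashed Edge Channels}\label{sec:example}

Let $G$ be a bipartite graph with $N$ vertices on each side. Let $Q$ be an
integer, and put $L=\ln Q$. The input of the \emph{hashed edge channel} $(G,Q)$
is an edge $X=(A,B)$, where $A$ is on the left side and $B$ is on the right side.
The outputs are
\begin{equation}
Y_1=(h,h(A)),\qquad Y_2=(g,g(B)),
\end{equation}
where $h$ and $g$ are uniformly random functions from the two sides to
$\{1,\ldots,Q\}$. They are drawn independently at every channel use and are
unknown to the transmitter. All alphabets are finite. Since $I(X;Y_j)\le L$, both
$\Cs$ and $\Rout$ lie in the square $[0,L]^2$.

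\begin{Theo}\label{thm:inner}
For every $Q$ with $L>2$ and every $\ell_0\ge1$, there is a graph $G$ such that
\begin{equation}
(L-2,L-2)\in\Cs, \label{square}
\end{equation}
whereas, for all $\ell\le\ell_0$, every pair in $\Rin^{(\ell)}$ satisfies
\begin{equation}
R_1+R_2\le L+6\ln L+23. \label{innerbound}
\end{equation}
\end{Theo}

The proof is in Appendix~\ref{app:inner}. The graph has at least $N^{2-1/L}$
edges, but all of its small subgraphs are sparse. We obtain (\ref{square}) from
Theorem~\ref{thm:ach} with $V_1=A$ and $V_2=B$.

\begin{Remark}
The inner bound is strictly suboptimal as soon as $L\ge52$. The gap in sum rate
is $L-O(\ln L)$, so it is unbounded in absolute terms as well.
\end{Remark}

\begin{Remark}
No cardinality bound on the auxiliaries is assumed in (\ref{innerbound}). We show
that they can be replaced, at a small loss, by variables whose alphabet sizes do
not depend on $N$. The input is then confined to a small subgraph, where one
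endpoint of each edge nearly determines the other.
\end{Remark}

\section{An Outer Bound}

We now give a converse for hashed edge channels on sparse graphs. It applies to
all codes, of any length.

\begin{Theo}\label{thm:outer}
Let $L\ge3$, and let $G$ be a $Q$-regular bipartite graph with girth larger than
$\exp(6L^{5/2})$. Then every pair in $\Cs$ satisfies
\begin{equation}
R_1+R_2\le L+12\sqrt L+2\ln(2L+4). \label{converse}
\end{equation}
\end{Theo}

The proof is in Appendix~\ref{app:outer}. Such graphs exist: regular graphs of
any degree and arbitrarily large girth are constructed in \cite{ErdosSachs}, and
passing to the bipartite double cover does not reduce the girth.

\begin{Remark}
A channel use can serve both users only if each receiver, given its own message
and its other outputs, can confine its endpoint to a short list. We reveal a few
of these edges to both receivers. Each receiver almost knew them already, so
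secrecy is hardly affected. After this exchange, the remaining such edges mostly
lie in small known sets, which are forests. In a rooted forest a child determines
its parent, and this orders the two receivers.
\end{Remark}

\section{The Example Revisited}

We next evaluate $\Rout$ for the channel of Theorem~\ref{thm:outer}.

\begin{Prop}\label{prop:eval}
If $L>2$ and $G$ is a $Q$-regular bipartite graph, then $(L-2,L-2)\in\Rout$, and
$\Rin$ contains $(L-2,0)$ and $(0,L-2)$.
\end{Prop}

\begin{proof}
Let $X$ be uniform on the edges, $U$ constant, $V_1=A$ and $V_2=B$. Suppose that
a vertex $A'$ is uniform on at least $Q$ vertices. Two independent copies of $A'$
have the same hash value with probability at most $2/Q$. Since entropy is at
least collision entropy, $H(h(A')|h)\ge L-\ln2$. This applies to $A$, to $B$, and
to either of them given the other. Therefore
\[
I(A;Y_1)\ge L-\ln2,\quad I(A;Y_2)\le\ln2,\quad
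I(A;Y_1|B)\ge L-\ln2,\quad I(A;Y_2|B)=0 .
\]
The symmetric relations hold for $B$. Substitution in (\ref{out1}) and
(\ref{out2}) proves the first claim. For the second, make one of the two
auxiliaries constant in (\ref{in1}) and (\ref{in2}).
\end{proof}

Letting $L$ grow in Theorem~\ref{thm:inner}, Theorem~\ref{thm:outer} and
Proposition~\ref{prop:eval} gives our main conclusion.

\begin{Cor}
For every $\delta\in(0,1)$, there is a channel with
$\Cs\not\subseteq(2-\delta)\Rin$, and there is a channel with
$\Rout\not\subseteq(2-\delta)\Cs$. By Proposition~\ref{prop:two}, the constant
$2$ is the best possible in both statements.
\end{Cor}

\begin{Remark}
On both families, $\Rin/L$ tends to the triangle $R_1+R_2\le1$ and $\Rout/L$
tends to the unit square. The normalized capacity region tends to the square on
the first family and to the triangle on the second. Thus the two bounds, even
taken together, cannot tell these extremes apart.
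\end{Remark}

\begin{Remark}
Adding sum-rate constraints of the type in \cite{NE} to $\Rout$ does not help.
For the auxiliaries above, $I(V_1;Y_1)+I(V_2;Y_2|V_1)\ge2L-2\ln2$, and the same
holds with the users exchanged.
\end{Remark}

\section{More Than Two Receivers}

Consider now $K$ receivers and $K$ independent messages. Each message must be
hidden from all other receivers together, that is, $I(M_k;Y_{-k}^n)/n\to0$, where
$-k$ denotes all indices other than $k$. Let $\Cs_K$ be the secrecy capacity
region. The direct extension of $\Rin$ is the region $\mathcal R_K$ defined by
\begin{equation}
R_k\le\big[I(V_k;Y_k|U)-I(V_k;V_{-k},Y_{-k}|U)\big]^+,\qquad k=1,\ldots,K.
\label{Kregion}
\end{equation}
By \cite{CK}, an achievable $R_k$ is at most
$\max_{p(v,x)}[I(V;Y_k)-I(V;Y_{-k})]$. Time sharing, as in
Proposition~\ref{prop:two}, then gives $\Cs_K\subseteq K\mathcal R_K$. This
factor is also the best possible.

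\begin{Theo}\label{thm:K}
For every $K\ge2$ and every $Q$ with $L=\ln Q>2$, there is a channel for which
$(L-2,\ldots,L-2)\in\Cs_K$, while every point of $\mathcal R_K$ satisfies
\begin{equation}
R_1+\cdots+R_K\le L+c_K\ln L,
\end{equation}
where $c_K$ depends only on $K$.
\end{Theo}

The proof is in Appendix~\ref{app:K}. The input is a clique of a $K$-partite
graph, and each receiver sees a hash of one vertex.

\section{Conclusions}

We showed that neither bound of Liu, Mari\'c, Spasojevi\'c and Yates describes
the secrecy capacity region, and that the worst-case error of each is exactly a
factor of two. Extra observations of one input, which cooperating receivers
obtain from each other, can be valuable enough to justify repeating the input.
We have not given a formula for the capacity region of a general channel. Our
examples have very large alphabets, so the tightness of the two bounds for small
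alphabets remains open. The graph in Theorem~\ref{thm:inner} also depends on
$\ell_0$, and we have not shown that one channel defeats all $\ell$ at once.

\appendix

\section{Two Lemmas on Hashed Outputs}

Let $\lambda=NL$, which is the entropy of a uniformly random hash function. For
finite random variables $A$ and $C$, define
\[
\phi(A|C)=\E\min\{L,-\ln p(A|C)\}.
\]
The first lemma shows that this truncated entropy approximates the entropy of a
hash value, even when the hash function is not quite independent of its argument.

\begin{Lem}\label{lem:hash}
Let $A$ be a vertex on one side of the graph, and let $h$ be a function from that
side to $\{1,\ldots,Q\}$. For any joint distribution of $(A,C,h)$, with
$d=\lambda-H(h|A,C)$,
\begin{equation}
\phi(A|C)-\ln(L+2)-d\;\le\;H(h(A)|h,C)\;\le\;\phi(A|C)+\ln2 .
\end{equation}
\end{Lem}

\begin{proof}
Let $F$ indicate the event $p(A|C)\ge1/Q$. Then
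\[
H(h(A)|h,C)\le\ln2+\Pr(F=1)H(A|C,F=1)+\Pr(F=0)L .
\]
The middle term is at most $\E[-F\ln p(A|C)]$, which gives the upper bound.

For the lower bound, put $w(a|c)=\min\{Qp(a|c),1\}$, and let $q(y|h,c)$ be the
conditional distribution of $h(A)$. Jensen's inequality gives
\begin{align*}
\phi(A|C)-d-H(h(A)|h,C)
&=\E\ln\frac{w(A|C)\,e^{-\lambda}\,q(h(A)|h,C)}{p(A,h|C)}\\
&\le\ln\sum_c p(c)\sum_h e^{-\lambda}\max_y W_y(h,c),
\end{align*}
where $W_y(h,c)=\sum_{a:h(a)=y}w(a|c)$. The inner sum is an expectation over a
uniform $h$. The weights lie in $[0,1]$ and add up to at most $Q$, so for such an
$h$,
\[
\E\, e^{W_y}=\prod_a\Big(1+\frac{e^{w(a|c)}-1}{Q}\Big)\le e^{e-1}.
\]
Hence $\E\max_yW_y\le\ln\sum_y\E\, e^{W_y}\le L+2$.
\end{proof}

The second lemma compares the two outputs over $n$ channel uses.

\begin{Lem}\label{lem:compare}
Let $(S,X^n)$ be independent of the hash functions $(h^n,g^n)$. Let $\Pi$ be a
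finite random variable with $I(\Pi;h^n,g^n|S,X^n)\le cn$. Suppose that $\Pi$
determines a set $\D\subseteq\{1,\ldots,n\}$, and that $B_i$ is a function of
$(A_i,\Pi)$ whenever $i\in\D$. Then there are lists $\Ls_i$, each of at most $Q$
left vertices and determined by $(S,\Pi,Y_1^n)$, such that
\begin{equation}
H(Y_2^n|S,\Pi)-H(Y_1^n|S,\Pi)\le
L\,\E\big|\{i\notin\D:A_i\in\Ls_i\}\big|+n\big(\ln(2L+4)+2c\big).
\label{compare}
\end{equation}
The same statement holds with the roles of the receivers exchanged.
\end{Lem}

\begin{proof}
Condition throughout on $\Pi=\pi$, and renumber the channel uses so that
$\D=\{1,\ldots,k\}$. Put $C_i=(S,Y_1^{i-1},Y_{2,i+1}^k)$ for $i\le k$, and
$C_i=(S,Y_1^{i-1})$ for $i>k$. We telescope $H(Y_1^i,Y_{2,i+1}^k|S)$ over
$i\le k$, and use $H(Y_{2,i})\le\lambda+L$ for $i>k$. This gives
\begin{align}
H(Y_2^n|S)-H(Y_1^n|S)\le{}&\sum_{i\le k}\big[H(Y_{2,i}|C_i)-H(Y_{1,i}|C_i)\big]
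\nonumber\\
&+\sum_{i>k}\big[\lambda+L-H(Y_{1,i}|C_i)\big]. \label{tele}
\end{align}
Let $d_i=\lambda-H(h_i|A_i,C_i)$. By $H(h_i|C_i)\ge\lambda-d_i$ and
Lemma~\ref{lem:hash},
\[
H(Y_{1,i}|C_i)\ge\lambda+\phi(A_i|C_i)-\ln(L+2)-2d_i .
\]
For $i\le k$, the vertex $A_i$ determines $B_i$, so $p(B_i|C_i)\ge p(A_i|C_i)$.
Lemma~\ref{lem:hash} then gives
\[
H(Y_{2,i}|C_i)\le\lambda+\phi(A_i|C_i)+\ln2 .
\]
For $i>k$, take $\Ls_i=\{a:p(a|C_i)\ge1/Q\}$, so that
$\phi(A_i|C_i)\ge L\Pr(A_i\notin\Ls_i)$. The right side of (\ref{tele}) is
therefore at most
\[
L\sum_{i>k}\Pr(A_i\in\Ls_i)+n\ln(2L+4)+2\sum_id_i .
\]
Finally, $(A_i,C_i)$ is a function of $(h^{i-1},g^n,S,X^n)$. The chain rule gives
\[
\sum_id_i\le n\lambda-H(h^n|g^n,S,X^n,\Pi=\pi).
\]
The average of the right side over $\pi$ is $I(h^n;\Pi|g^n,S,X^n)\le cn$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

We need a graph, a sampling lemma and a representation lemma. The first two are
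stated generally enough for Appendix~\ref{app:K}.

\begin{Lem}\label{lem:graph}
Fix $K\ge2$, $L\ge1$ and an integer $T$, and let $s=\lceil4K^2L\rceil$. For all
large $N$, there is a $K$-partite graph with $N$ vertices in each part such that
\begin{enumerate}
\item[(a)] it has at least $N^{K-1/L}$ cliques of size $K$;
\item[(b)] every set of at most $T$ vertices can be ordered so that each vertex
has at most $s$ neighbors later in the order.
\end{enumerate}
\end{Lem}

\begin{proof}
Include each edge between different parts independently with probability
$p=N^{-1/(K^2L)}$. The number of cliques is at most $N^K$ and has mean at least
$N^{K-1/(2L)}$. Hence (a) holds with probability at least
$N^{-1/(2L)}-N^{-1/L}$.

To obtain the order in (b), repeatedly delete a vertex that has at most $s$
remaining neighbors. If this gets stuck, some $v\le T$ vertices span more than
$sv/2$ edges. The probability that such a set exists is at most
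\[
\sum_{v=1}^T(KN)^v2^{v^2}p^{sv/2}\le\sum_{v=1}^TK^v2^{v^2}N^{-v}=O(1/N).
\]
For large $N$, this is smaller than the probability of (a).
\end{proof}

\begin{Lem}\label{lem:sample}
Let $V_1,\ldots,V_k,\Gamma$ be independent finite random variables. Let
$Y=(\Gamma,f(\Gamma,V_1,\ldots,V_k))$, where $f$ takes at most $q$ values, and
put $m=kq$. Let $\Omega$ consist of $m$ independent samples of each $V_j$.
Realize $V_j$ as sample number $S_j$, where $S_1,\ldots,S_k$ are independent
uniform indices. Then
\[
I(\Omega;Y)\le1,\qquad I(\Omega,S_j;Y|V_j)\le1\quad\text{for all }j .
\]
\end{Lem}

\begin{proof}
Fix the value of $\Gamma$, and let $p(z)=\Pr(f=z)$. The conditional probability
$\hat p(z)=\Pr(f=z|\Omega)$ is an average of $m^k$ indicators with mean $p(z)$.
Two of them are independent unless they share a sample, which happens for at most
a fraction $k/m$ of the pairs. Thus $\operatorname{Var}\hat p(z)\le kp(z)/m$.
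Bounding relative entropy by $\chi^2$-divergence gives
$I(\Omega;Y)\le kq/m=1$.

Given $V_j$, the index $S_j$ and the samples of $V_j$ are independent of $Y$ and
the other samples taken together. The second claim therefore follows by applying
the first argument to the other $k-1$ variables.
\end{proof}

We also use the strong functional representation lemma
\cite[Theorem~1]{LiElGamal}. For finite random variables $(V,\tilde V)$, there is
a finite $V'$, independent of $V$, such that $\tilde V$ is a function of $(V,V')$
and
\begin{equation}
H(\tilde V|V')\le I(V;\tilde V)+\ln\big(I(V;\tilde V)+1\big)+4 . \label{sfrl}
\end{equation}
The lemma is stated there in bits, and that statement implies (\ref{sfrl}) in
nats.

Now take $G$ from Lemma~\ref{lem:graph} with $K=2$, $T=2\ell_0(3Q^{\ell_0})^3$
and $N=Q^r$, where $r$ is large.

\medskip\noindent\textbf{Achievability.}
Let $X$ be uniform on the edges, and take $V_1=A$ and $V_2=B$ in
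Theorem~\ref{thm:ach}. By (a),
\[
H(A|B)\ge(2-1/L)\ln N-\ln N=r(L-1).
\]
A vertex other than $A$ agrees with all $r$ hash values with probability
$Q^{-r}$. By Jensen's inequality,
\begin{equation}
H(A|Y_1^{[r]})\le\ln(1+NQ^{-r})=\ln2 . \label{decode}
\end{equation}
Also $I(A;Y_2^{[r]}|B)=0$. User 1 therefore obtains the rate
$[H(A|B)-H(A|Y_1^{[r]})]/r\ge L-2$, and so does user 2 by symmetry. This proves
(\ref{square}).

\medskip\noindent\textbf{Reduction to independent auxiliaries.}
Fix $\ell\le\ell_0$, and write $\mathbf Y_j=Y_j^\ell$. If one rate is zero, the
other is at most $L$. So assume that both rates are positive. Add (\ref{in1}) and
(\ref{in2}), and condition on the value of $U$ that gives the largest sum. We get
$0<\ell(R_1+R_2)\le F$, where
\[
F=I(V_1;\mathbf Y_1)-I(V_1;\mathbf Y_2|V_2)
+I(V_2;\mathbf Y_2)-I(V_2;\mathbf Y_1|V_1)-2I(V_1;V_2).
\]
In particular, $I(V_1;V_2)\le\ell L$.

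Use (\ref{sfrl}) to write $V_2$ as a function of $V_1$ and an independent
variable $V_2'$. Generate $X^\ell$ from $(V_1,V_2)$ as before, and put
$e=H(V_2|V_2')$. Then
\begin{align*}
I(V_2;\mathbf Y_2)&\le I(V_2';\mathbf Y_2)+e,\\
I(V_2;\mathbf Y_1|V_1)&=I(V_2';\mathbf Y_1|V_1)\ge I(V_2';\mathbf Y_1),\\
I(V_1;\mathbf Y_2|V_2)&\ge I(V_1;\mathbf Y_2|V_2')-e\ge I(V_1;\mathbf Y_2)-e .
\end{align*}
The last line uses $H(\mathbf Y_2|V_2')\le H(\mathbf Y_2|V_2)+e$ and
$H(\mathbf Y_2|V_1,V_2')=H(\mathbf Y_2|V_1,V_2)$. Since
$e-I(V_1;V_2)\le\ln(\ell L+1)+4$, we obtain
\begin{align}
F\le{}&\big[H(\mathbf Y_2|V_1)-H(\mathbf Y_1|V_1)\big]
+\big[H(\mathbf Y_1|V_2')-H(\mathbf Y_2|V_2')\big]\nonumber\\
&+2\ln(\ell L+1)+8 . \label{F}
\end{align}

\medskip\noindent\textbf{Reduction to a small subgraph.}
Write $X^\ell$ as a function of $(V_1,V_2',V_3)$, where $V_3$ is finite and
independent of $(V_1,V_2')$. Apply Lemma~\ref{lem:sample} to these three
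variables, with $q=Q^\ell$ and $m=3Q^\ell$. For $j=1,2$, it gives
\begin{equation}
H(\mathbf Y_j|V_1)-1\le H(\mathbf Y_j|\Omega,S_1)\le H(\mathbf Y_j|V_1).
\label{sampled}
\end{equation}
The same holds with $(V_2',S_2)$ in place of $(V_1,S_1)$.

Given $\Omega$, the sequence $X^\ell$ takes at most $m^3$ values. These involve
at most $T$ vertices, which we order as in (b). For each $i$, let $\Lambda_i$
record which endpoint of $X_i$ comes first, and which of its later neighbors the
other endpoint is. Thus $\Lambda_i$ takes at most $2s$ values.

Put $\Pi=(\Omega,\Lambda^\ell)$. Let $\D_1$ be the set of $i$ for which $A_i$
comes first, and let $\D_2$ be its complement. For $i\in\D_1$, the vertex $B_i$
is a function of $(A_i,\Pi)$. Lemma~\ref{lem:compare} applies with $S=S_1$ and
$c=0$. Together with (\ref{sampled}), it gives
\begin{align*}
H(\mathbf Y_2|V_1)-H(\mathbf Y_1|V_1)
&\le1+\ell\ln(2s)+H(\mathbf Y_2|S_1,\Pi)-H(\mathbf Y_1|S_1,\Pi)\\
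&\le1+\ell\ln\big(2s(2L+4)\big)+L\,\E|\D_2| .
\end{align*}
The second bracket in (\ref{F}) obeys the same bound with $\D_1$ in place of
$\D_2$. Now use $|\D_1|+|\D_2|=\ell$ and $\ln(\ell L+1)\le\ell\ln(L+1)$. We get
\[
R_1+R_2\le L+2\ln\big(2s(2L+4)(L+1)\big)+10 .
\]
Since $s\le17L$, the argument of the logarithm is at most $408L^3$. This proves
(\ref{innerbound}). \qed

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Consider a sequence of codes that achieves $(R_1,R_2)$. Then $R_1,R_2\le L$, so
$H(M_j)\le nL$. Put $\delta=6/\sqrt L$.

Call a finite random variable $\Pi$ an \emph{exchange of cost $c$} if it has the
following two properties.
\begin{enumerate}
\item It determines disjoint sets $\D_1,\D_2\subseteq\{1,\ldots,n\}$. For
$i\in\D_1$, the vertex $B_i$ is a function of $(A_i,\Pi)$. For $i\in\D_2$, the
vertex $A_i$ is a function of $(B_i,\Pi)$.
\item Each of $H(\Pi|M_1,Y_1^n)$, $H(\Pi|M_2,Y_2^n)$ and $H(\Pi|X^n)$ is at most
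$cn$.
\end{enumerate}
A constant, with $\D_1=\D_2=\emptyset$, is an exchange of cost $0$.

\medskip\noindent\textbf{The bound given by an exchange.}
By property 2, secrecy and Fano's inequality,
\begin{align*}
H(M_1|Y_2^n,\Pi)&\ge H(M_1|Y_2^n,M_2)-cn\\
&\ge H(M_1|Y_2^n)-H(M_2|Y_2^n)-cn\;\ge\;nR_1-cn-o(n).
\end{align*}
Also $H(M_1|Y_1^n,\Pi)=o(n)$. The $o(n)$ terms can be taken independent of $\Pi$.
Hence
\[
nR_1\le I(M_1;Y_1^n|\Pi)-I(M_1;Y_2^n|\Pi)+cn+o(n).
\]
Adding the corresponding bound for user 2 cancels $H(Y_1^n|\Pi)$ and
$H(Y_2^n|\Pi)$, and leaves
\begin{align}
n(R_1+R_2)\le{}&\big[H(Y_2^n|M_1,\Pi)-H(Y_1^n|M_1,\Pi)\big]\nonumber\\
&+\big[H(Y_1^n|M_2,\Pi)-H(Y_2^n|M_2,\Pi)\big]+2cn+o(n). \label{twobrackets}
\end{align}
Since $H(\Pi|X^n)\le cn$, Lemma~\ref{lem:compare} applies to both brackets. For
the first, it gives lists $\Ls_i$ of left vertices, determined by
$(M_1,\Pi,Y_1^n)$. For the second, it gives lists $\Ls_i'$ of right vertices,
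determined by $(M_2,\Pi,Y_2^n)$. Define
\[
\W=\{i\notin\D_1\cup\D_2:\ A_i\in\Ls_i,\ B_i\in\Ls_i'\}.
\]
In the two applications of (\ref{compare}), an index in $\W$ is counted twice and
every other index at most once. Therefore
\begin{equation}
n(R_1+R_2)\le L\big(n+\E|\W|\big)+2n\ln(2L+4)+6cn+o(n). \label{exchange}
\end{equation}

\medskip\noindent\textbf{Improving an exchange.}
Suppose that $c\le\sqrt L$ and $\E|\W|\ge\delta n$. We construct an exchange of
cost $c+3$ for which $\E|\D_1\cup\D_2|$ is larger by at least $\delta n/2$.

Let $\tilde X_i=X_i$ if $i\in\W$, and let $\tilde X_i=\perp$ otherwise. Given
$(\Pi,M_1,Y_1^n)$, the variable $\tilde X_i$ is either $\perp$ or an edge
incident to $\Ls_i$. Since $G$ is $Q$-regular, it takes at most
$1+Q^2\le e^{3L}$ values. The same is true given $(\Pi,M_2,Y_2^n)$. Moreover,
$X^n$ is independent of $h^n$, so
\[
I(\tilde X^n;h^n|\Pi)\le I(\tilde X^n,\Pi;h^n|X^n)
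\le H(\tilde X^n,\Pi|X^n)\le n(c+\ln2).
\]
It follows that
\begin{align}
H(\tilde X^n|\Pi)&\le I(\tilde X^n;h^n|\Pi)+H(M_1,Y_1^n|h^n)
+H(\tilde X^n|\Pi,M_1,Y_1^n)\nonumber\\
&\le n(c+\ln2)+2nL+3nL\;\le\;6nL . \label{lowentropy}
\end{align}

Let $\kappa=1/(3L)$. Using independent coins, set $J_i=\tilde X_i$ with
probability $\kappa$, and $J_i=*$ otherwise. By the chain rule and
(\ref{lowentropy}),
\[
\kappa\sum_iH(\tilde X_i|J^{i-1},\Pi)=I(\tilde X^n;J^n|\Pi)\le6nL .
\]
Put $\tau=36L^2/\delta=6L^{5/2}$. Call a value $x$ \emph{heavy at $i$} if
$\Pr(\tilde X_i=x|J^{i-1},\Pi)\ge e^{-\tau}$. By Markov's inequality, the
expected number of $i$ at which $\tilde X_i$ is not heavy is at most
$18nL^2/\tau=\delta n/2$.

At most $e^\tau$ edges are heavy at $i$. This is less than the girth, so they
form a forest, which is determined by $(J^{i-1},\Pi)$. Root each of its trees by
a fixed rule. If $i\in\W$ and $X_i$ is heavy at $i$, add $i$ to $\D_1$ when $B_i$
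is the parent of $A_i$, and add it to $\D_2$ when $A_i$ is the parent of $B_i$.
The expected number of indices added is at least
$\E|\W|-\delta n/2\ge\delta n/2$.

Let $\Lambda_i$ indicate whether $i$ now belongs to $\D_1$, to $\D_2$, or to
neither. Put $\Pi'=(\Pi,J^n,\Lambda^n)$. Property 1 holds for $\Pi'$, because a
vertex determines its parent. For property 2, we have, for $j=1,2$,
\begin{align*}
H(J^n,\Lambda^n|\Pi,M_j,Y_j^n)&\le n(\ln2+3\kappa L+\ln3)<3n,\\
H(J^n,\Lambda^n|\Pi,X^n)&\le2n\ln3<3n .
\end{align*}
The second line holds because $J_i\in\{*,\perp,X_i\}$. Thus $\Pi'$ is an exchange
of cost $c+3$.

\medskip\noindent\textbf{Completing the proof.}
Start from the constant exchange, and improve it as long as $\E|\W|\ge\delta n$.
Since $|\D_1\cup\D_2|\le n$, there are at most $2/\delta$ steps. The cost
therefore never exceeds $6/\delta=\sqrt L$, as each step requires. We end with an
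exchange for which $\E|\W|<\delta n$ and $c\le\sqrt L$. Substitute these bounds
in (\ref{exchange}), divide by $n$, and let $n\to\infty$. This gives
\[
R_1+R_2\le L+\delta L+2\ln(2L+4)+6\sqrt L,
\]
which is (\ref{converse}). \qed

\section{Proof of Theorem~\ref{thm:K}}\label{app:K}

Take the graph of Lemma~\ref{lem:graph} with $T=K(KQ)^K$ and $N=Q^r$, where $r$
is large. The input is a clique $X=(A_1,\ldots,A_K)$. The outputs are
$Y_k=(h_k,h_k(A_k))$, with independent uniform hash functions.

\medskip\noindent\textbf{Achievability.}
We use the binning method of \cite{YAG}. Draw $n$ independent uniform cliques,
and send each of them $r$ times. By (a), $H(A_k|A_{-k})\ge r(L-1)$. As in
(\ref{decode}), $H(A_k|Y_k^{[r]})\le\ln2$.

Map $A_k^n$ at random to a pair $(M_k,F_k)$, with rates $r(L-2)$ and $0.8$ nats
per clique. The second rate exceeds $\ln2$, and the sum of the two is below
$r(L-1)$. By the Slepian--Wolf theorem and the leftover hash lemma, the maps can
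be chosen to have two properties as $n\to\infty$. First, receiver $k$ recovers
$A_k^n$ from its outputs and $F_k$ with vanishing error. Second, the distribution
of $(M_k,F_k,A_{-k}^n)$ approaches, in total variation, one in which $(M_k,F_k)$
is uniform and independent of $A_{-k}^n$.

Write $M=(M_1,\ldots,M_K)$ and $F=(F_1,\ldots,F_K)$. Applying the second property
for each $k$ shows that $(M,F)$ is asymptotically uniform. Now let $(M,F)$ be
exactly uniform, and let the encoder draw the cliques from their conditional
distribution given $(M,F)$, arbitrarily where this is undefined. The joint
distribution changes by $o(1)$ in total variation, so the error probability still
vanishes. The outputs of the receivers other than $k$ depend on the input only
through $A_{-k}^n$. Since the message has $O(n)$ nats, continuity of entropy
shows that their leakage about $M_k$, given $F$, is $o(n)$. By Markov's
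inequality, some fixed value of $F$ has all these properties. Each user thus
obtains the rate $L-2$.

\medskip\noindent\textbf{Reduction to a small subgraph.}
In (\ref{Kregion}), replace $V_k$ by a constant whenever $R_k=0$. This does not
decrease the other bounds. Add the bounds, and condition on the best value of
$U$. With $\tau_k=I(V_k;V^{k-1})$, we get
\[
0\le\sum_kR_k\le\sum_k\big[I(V_k;Y_k)-\tau_k\big].
\]
In particular, $\tau_k\le KL$. Apply (\ref{sfrl}) successively to write $V_k$ as
a function of $(V^{k-1},V_k')$, with $V_1',\ldots,V_K'$ independent. Since
$I(V_k;Y_k)\le I(V_k';Y_k)+H(V_k|V_k')$,
\begin{equation}
\sum_kR_k\le\sum_kI(V_k';Y_k)+K\big(\ln(KL+1)+4\big). \label{K1}
\end{equation}
Conditioning on the independent randomness that generates $X$ can only increase
the sum on the right. We may therefore assume that $X$ is a function of
$(V_1',\ldots,V_K')$. Lemma~\ref{lem:sample}, with $q=Q$, gives
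\begin{equation}
I(V_k';Y_k)\le I(\Omega,S_k;Y_k)\le1+I(S_k;Y_k|\Omega). \label{K2}
\end{equation}

\medskip\noindent\textbf{Ordering the receivers.}
Given $\Omega$, the input involves at most $T$ vertices, which we order as in
(b). Let $\sigma$ be the permutation that lists $A_1,\ldots,A_K$ in this order.
Conditioning on $\sigma$ changes each $I(S_k;Y_k|\Omega)$ by at most $\ln K!$.
The indices $S_k$ are independent given $\Omega$, so
\[
\sum_kH(S_k|\Omega,\sigma)-H(S_1,\ldots,S_K|\Omega,\sigma)\le\ln K! .
\]
Put $C_j=(\Omega,\sigma,S_{\sigma(1)},\ldots,S_{\sigma(j)})$ for $0\le j\le K$.
For a fixed value of $(\Omega,\sigma)$, bound $I(S_{\sigma(j)};Y_{\sigma(j)})$ by
the information that $S_{\sigma(j)}$ shares with the earlier indices, plus its
information about $Y_{\sigma(j)}$ given those indices. Summing and averaging
gives
\begin{equation}
\sum_kI(S_k;Y_k|\Omega)\le(K+1)\ln K!
+\sum_{j=1}^K\big[H(Y_{\sigma(j)}|C_{j-1})-H(Y_{\sigma(j)}|C_j)\big]. \label{K3}
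\end{equation}
Given $A_{\sigma(j)}$ and $C_j$, the vertex $A_{\sigma(j+1)}$ takes at most $s$
values. Hence
\[
\phi(A_{\sigma(j+1)}|C_j)\le\phi(A_{\sigma(j)}|C_j)+\ln s .
\]
The hash functions are independent of $(X,C_j)$, so Lemma~\ref{lem:hash} with
$d=0$ yields
\[
H(Y_{\sigma(j+1)}|C_j)\le H(Y_{\sigma(j)}|C_j)+\ln\big(s(2L+4)\big).
\]
Also, $H(Y_{\sigma(1)}|C_0)\le\lambda+L$ and $H(Y_{\sigma(K)}|C_K)\ge\lambda$.
The last sum in (\ref{K3}) therefore telescopes to at most
$L+(K-1)\ln(s(2L+4))$. Combining (\ref{K1})--(\ref{K3}), we obtain
\[
\sum_kR_k\le L+K\big(\ln(KL+1)+5\big)+(K+1)\ln K!+(K-1)\ln\big(s(2L+4)\big).
\]
Since $s=\lceil4K^2L\rceil$ and $L>2$, the right side is at most $L+c_K\ln L$.
\qed

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech.
J.}, vol.~54, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential
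messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{LMSY} R.~Liu, I.~Mari\'c, P.~Spasojevi\'c, and R.~D. Yates, ``Discrete
memoryless interference and broadcast channels with confidential messages:
Secrecy rate regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{Marton} K.~Marton, ``A coding theorem for the discrete memoryless
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\bibitem{LLPS} R.~Liu, T.~Liu, H.~V. Poor, and S.~Shamai, ``Multiple-input
multiple-output Gaussian broadcast channels with confidential messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{GKP} Z.~Goldfeld, G.~Kramer, and H.~H. Permuter, ``Broadcast channels
with privacy leakage constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~63,
2017.

\bibitem{XCC} J.~Xu, Y.~Cao, and B.~Chen, ``Capacity bounds for broadcast
channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~55,
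2009.

\bibitem{BGSS} P.~Belzig, S.~Ghosal, F.~Salek, and G.~Smith, ``Quantum broadcast
channels with mutually confidential messages,'' arXiv:2609.26750, 2026.

\bibitem{NE} C.~Nair and A.~El Gamal, ``An outer bound to the capacity region of
the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{GGNY} Y.~Geng, A.~Gohari, C.~Nair, and Y.~Yu, ``On Marton's inner bound
and its optimality for classes of product broadcast channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~60, 2014.

\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner
bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``Secrecy in cooperative relay broadcast
channels,'' arXiv:0811.1317, 2008.

\bibitem{LiElGamal} C.~T. Li and A.~El Gamal, ``Strong functional representation
lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory},
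vol.~64, 2018.

\bibitem{WynerCI} A.~D. Wyner, ``The common information of two dependent random
variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{Erdos} P.~Erd\H{o}s, ``On circuits and subgraphs of chromatic graphs,''
\emph{Mathematika}, vol.~9, 1962.

\bibitem{ErdosSachs} P.~Erd\H{o}s and H.~Sachs, ``Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl,'' \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe}, vol.~12, 1963.

\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random
sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{GohariNair} A.~Gohari and C.~Nair, ``Outer bounds for multiuser
settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory},
vol.~68, 2022.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via
output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
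2014.

\end{thebibliography}

\end{document}
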